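# C-minimal fields need not be polynomially bounded

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a strongly minimal expansion of $\mathbb C$ by a non-algebraic automorphism of $\mathbb C^\times$, answering a question of Johnson. From it we obtain a definably complete C-minimal field that is not polynomially bounded, answering a question of Cubides Kovacsics and Delon. We also determine the fields of growth exponents of C-minimal fields of residue characteristic zero: they are exactly the ordered fields that embed, as rings, in the finite adeles of $\mathbb Q$.

## 1. Introduction

A *C-minimal field* is an expansion of a non-trivially valued field such that, in every elementarily equivalent structure, each definable subset of the field is a finite Boolean combination of balls and points. Such a field is algebraically closed [HM], its residue field $k$ is strongly minimal, and its value group $\Gamma$ is o-minimal.

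A C-minimal field $K$ is *polynomially bounded* if for every definable $f:K\to K$ there is an integer $n$ with $v(f(x))\ge n\,v(x)$ for all $x$ near $\infty$. It is *definably complete* if every definable chain of balls with valuative radii tending to $+\infty$ has non-empty intersection.

We answer two questions.

1. Is every C-minimal field polynomially bounded? (Cubides Kovacsics and Delon [CD, Question 1].)
2. Can the multiplicative group of a strongly minimal field have a non-algebraic definable automorphism? (Johnson [J, Questions 10.1 and 10.2].)

**Previous results.** Cubides Kovacsics and Delon proved polynomial boundedness when all definable automorphisms of $\Gamma$ are rational [CD]. Johnson proved it when all definable automorphisms of $k^\times$ are algebraic [J, Theorem 5.3]. A negative answer to Question 1 therefore requires a positive answer to Question 2.

Hrushovski's fusion gives proper strongly minimal expansions of algebraically closed fields [Hr], and it was extended to fusions over a vector space over a finite field in [BMZ]. Non-algebraic multiplicative structure is present in the bad field of [BHMW], of rank two, and in Zilber's fields with raising to powers [Z2], of infinite rank.

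Johnson also proved [J, Lemma 5.2] that every definable $f:K^\times\to K^\times$ satisfies
$$v(f(x))=g(v(x))+c\qquad\text{for all }x\text{ near }0,$$
where $c\in\Gamma$ and $g$ is a definable endomorphism of $\Gamma$. We call $g$ a *growth exponent* of $K$. The definable endomorphisms of $\Gamma$ form an ordered division ring. Let $\Lambda(K)$ be the division subring generated by the growth exponents.

**New results.** Let $\mathbb A=\mathbb Q\otimes\widehat{\mathbb Z}$ be the ring of finite adeles. An *adelic field* is a unital subring $E\subseteq\mathbb A$ that is a field.

**Theorem A.** *Let $E$ be an adelic field and $R=E\cap\widehat{\mathbb Z}$. There is a faithful $R$-module structure $(r,x)\mapsto x^r$ on the group $\mathbb C^\times$ such that $(\mathbb C,+,\cdot,(x\mapsto x^r)_{r\in R})$ is strongly minimal and the ring of definable endomorphisms of $\mathbb C^\times$ is exactly $R$. Conversely, for every strongly minimal field of characteristic zero, the ring of definable endomorphisms of the multiplicative group has this form.*

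**Theorem B.** *Suppose in addition that $E$ is ordered, and let $\Gamma\neq0$ be an ordered $E$-vector space. The multiplicative group of the Hahn field $K=\mathbb C((t^\Gamma))$ has an $R$-module structure with $v(x^r)=r\,v(x)$ such that the resulting expansion of the valued field $K$ is C-minimal and definably complete, and $\Lambda(K)=E$.*

**Theorem C.** *Let $K$ be any C-minimal field, of residue characteristic $p\ge 0$. Then $\Lambda(K)$ is a field, and it embeds in $\mathbb Q\otimes\prod_{\ell\ne p}\mathbb Z_\ell$.*

Theorems B and C give the classification stated in the abstract. Applied to $E\cong\mathbb Q(X)$, the theorems give the following.

**Corollary D.**

1. *There is an automorphism $\sigma$ of $\mathbb C^\times$, other than $x\mapsto x^{\pm1}$, such that $(\mathbb C,+,\cdot,\sigma)$ is strongly minimal.*
2. *There is a definably complete C-minimal field that is not polynomially bounded.*
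3. *An irrational real number is a growth exponent of some C-minimal field with value group $\mathbb R$ if and only if it is transcendental.*

Thus a function definable in a C-minimal field can grow like $|x|^\pi$, but not like $|x|^{\sqrt2}$. We do not settle Question 1 in positive residue characteristic, or Question 2 in positive characteristic.

**Method.** Sections 2–5 fuse a field and an $R$-module over their common multiplicative group. The predimension is that of [Z2]. The outline of the collapse follows [Hr, BMZ, BHMW]; Johnson suggested in [J] that the methods of [BHMW] might apply. In place of codes and difference sequences, we bound the cardinalities of canonically defined solution sets, using uniform results on unit equations.

Section 6 lifts the structure to Hahn fields. C-minimality comes from automorphisms obtained by exponentiating derivations, and these derivations exist because of the predimension inequality. Section 7 proves Theorem C, which confirms part of the picture proposed in [J, Section 3].

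All fields have characteristic zero until Section 7.

## 2. Preliminaries

### Adelic fields

**Lemma 2.1.** *There is $\lambda\in\widehat{\mathbb Z}^\times$ such that $P(\lambda)\in\mathbb A^\times$ for every non-zero $P\in\mathbb Z[X]$. Hence $\mathbb Q(\lambda)\cong\mathbb Q(X)$ is an adelic field.*

*Proof.* Enumerate the non-zero polynomials as $P_1=X,P_2,\dots$. For a prime $\ell$, let $j(\ell)$ be the largest $j\le\ell$ such that $P_1\cdots P_j$ does not vanish at every point of $\mathbb F_\ell$. Then $j(\ell)\ge1$ and $j(\ell)\to\infty$. Choose $\lambda_\ell\in\mathbb Z_\ell$ transcendental over $\mathbb Q$ with $(P_1\cdots P_{j(\ell)})(\lambda_\ell)$ a unit. Each $P_j(\lambda_\ell)$ is non-zero for all $\ell$, and is a unit for almost all $\ell$. ∎

*Proof of Corollary D from the theorems.* Take $E=\mathbb Q(\lambda)$. For (1), put $\sigma(x)=x^\lambda$.

For (2), order $E$ so that $\lambda>\mathbb Z$. Then $v(x^\lambda)<n\,v(x)$ for all $n$ whenever $v(x)<0$.

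For (3), if $\alpha$ is transcendental, identify $E$ with $\mathbb Q(\alpha)\subseteq\mathbb R$ and take $\Gamma=\mathbb R$. If $\alpha$ is algebraic and irrational, Chebotarev's theorem shows that its minimal polynomial has no root in $\mathbb Q_\ell$ for infinitely many $\ell$. Theorem C then excludes $\alpha$. ∎

Fix an adelic field $E$ and put $R=E\cap\widehat{\mathbb Z}$. Since $\mathbb A^\times=\mathbb Q_{>0}\widehat{\mathbb Z}^\times$, every non-zero element of $R$ is a positive integer times a unit of $R$. So $R$ is a principal ideal domain, $E=\mathbb Q\otimes R$, and an $R$-module that is divisible as a group is injective.

We write $R$-modules $P$ multiplicatively. For $x\in P^n$ and $r\in R^n$, put $x^r=\prod x_i^{r_i}$. For a matrix $Q$, define $x^Q$ row by row. For a subspace $L\subseteq E^n$ with annihilator $L^\perp$, put
$$L(P)=\{x\in P^n: x^r=1\text{ for all }r\in L^\perp\cap R^n\}.$$
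The module $L^\perp\cap R^n$ is a direct summand of $R^n$. Hence $L(P)$ is divisible if $P$ is. Also, for a submodule $P_0\subseteq P$,
$$x^r\in P_0\text{ for all }r\in L^\perp\cap R^n\quad\Longrightarrow\quad x\in P_0^n\cdot L(P).\tag{2.1}$$

### Subvarieties of tori

A *variety* is a Zariski closed subset of some $G=\mathbb G_m^n$. It has *complexity $\le d$* if $n\le d$ and it is cut out by polynomials of degree at most $d$. This condition is invariant under translation. Let $V^\circ$ be the set of points of $V$ that lie on no coset $xH\subseteq V$ of a non-trivial subtorus $H$.

For irreducible $W$, let $T(W)$ be the smallest subtorus having a coset that contains $W$, and put $\operatorname{cd}W=\dim T(W)-\dim W$. An irreducible $W\subseteq V$ is *cd-maximal* in $V$ if $\operatorname{cd}W'>\operatorname{cd}W$ for every irreducible $W'$ with $W\subsetneq W'\subseteq V$.

**Fact 2.2** (weak CIT; [Z1], [Po, Corollaire 3.7]). *For each $d$ there is a finite set $\mathcal T_d$ of tori that contains $T(W)$ whenever $W$ is cd-maximal in a variety of complexity $\le d$.*

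For $V\subseteq G$ of complexity $\le d$, a point $x\in V$ and a subtorus $H$, it follows that
$$\dim_x(V\cap xH)=\max_{T\in\mathcal T_d,\ T\subseteq G}\big(\dim_x(V\cap xT)+\dim(H\cap T)-\dim T\big).\tag{2.2}$$
Indeed, $\ge$ is the intersection inequality in the smooth variety $xT$. For $\le$, let $W$ be a component of $V\cap xH$ through $x$. Enlarge it to a cd-maximal $W'$ with $\operatorname{cd}W'\le\operatorname{cd}W$, and put $T=T(W')$. Then
$$\dim W=\dim T(W)-\operatorname{cd}W\le\dim(H\cap T)-\dim T+\dim W'.$$

For a subtorus $H$, let $H_E\subseteq E^n$ be the span of its cocharacters. For a subspace $L\subseteq E^n$, define
$$V_L=\{x\in V:\ \dim_x(V\cap xH)+\dim(L\cap H_E)<\dim H\ \text{ for all subtori }1\ne H\ne G\}.$$
This definition is compatible with translations and with $\mathrm{GL}_n(\mathbb Z)$. If $V\ne G$, then $V_L\subseteq V^\circ$. If $V$ is irreducible and $V_L\neq\varnothing$, then $V_L$ contains the generic points of $V$, by semicontinuity of fibre dimension.

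By (2.2), membership of $x$ in $V_L$ or in $V^\circ$ depends only on the finitely many numbers $\dim_x(V\cap xT)$. Therefore, **for fixed $d$ and $L$, the sets $V_L$ and $V^\circ$ are definable in the language of rings, uniformly in $V$ of complexity $\le d$.**

**Fact 2.3.** *Let $\Delta\le F^\times$ and $a_1,\dots,a_m\in F^\times$. Consider the solutions $y\in\Delta^m$ of $\sum a_iy_i=1$ with no vanishing subsum.*

1. [ESS] *If $\Delta$ has rank at most $\rho$, their number is bounded in terms of $m$ and $\rho$.*
2. [EZ] *If $F_0\subseteq F$ is algebraically closed, $F_0^\times\subseteq\Delta$, and $\Delta/F_0^\times$ has rank at most $\rho$, the number of cosets of $(F_0^\times)^m$ that they meet is bounded in terms of $m$ and $\rho$.*

**Lemma 2.4.** *There are positive integers $c(d,\rho)$, non-decreasing in $\rho$, with the following property. Let $V\subseteq\mathbb G_m^n$ be defined over $F$ and have complexity $\le d$. In case (1) above, $|V^\circ\cap\Delta^n|\le c(d,\rho)$. In case (2), $V^\circ\cap\Delta^n$ meets at most $c(d,\rho)$ cosets of $(F_0^\times)^n$.*

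*Proof.* The variety $V$ is cut out by boundedly many polynomials $f_j=\sum_u a_{ju}X^u$ of degree at most $d$. For $x\in V^\circ\cap\Delta^n$, partition the non-zero terms of each $f_j(x)$ into minimal vanishing subsums. There are boundedly many possible partitions, so fix one.

The differences $u-u'$ of exponents in a common block span $\mathbb Q^n$. Otherwise a non-zero cocharacter orthogonal to all of them would give a coset through $x$ inside $V$. By Fact 2.3, each such $x^{u-u'}$ has boundedly many possible values, or values modulo $F_0^\times$ in case (2). The same then holds for $x$. ∎

A variety $V$ is *Kummer-generic* if its preimage $[m]^{-1}V$ under the $m$-th power map is irreducible for every $m\ge1$. Its translates are then Kummer-generic, and its preimage under any isogeny of $G$ is irreducible.

**Fact 2.5** (see [Hi, BGH]). *If $V$ is irreducible and $T(V)=G$, then for some $m$ every component of $[m]^{-1}V$ is Kummer-generic. Being Kummer-generic is a definable condition in algebraic families.*

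## 3. Systems and their solution sets

A *system* consists of the following data.

- An algebraically closed field $F_A$.
- A divisible subgroup $A\le F_A^\times$ containing the group $\mu$ of roots of unity, with $F_A$ algebraic over $\mathbb Q(A)$.
- An $R$-module $P_A$ that contains $A$ as a subgroup, is generated by $A$, and has torsion subgroup $\mu$.

We denote the system by $A$. The module $P_A$ is divisible, and $P_A/\mu$ is an $E$-vector space. All roots of elements of $A$, in $F_A$ or in $P_A$, lie in $A$. We put $L(A)=L(P_A)\cap A^n$; this group is divisible.

An *isomorphism* of systems is a group isomorphism that preserves and reflects polynomial equations over $\mathbb Q$ and $R$-linear equations. It extends to the fields and to the modules.

Every divisible subgroup of $A$ containing $\mu$ is a *subsystem*, and $\langle X\rangle$ denotes the subsystem generated by $X$. The smallest system is $\mu$, on which $R$ acts through $\widehat{\mathbb Z}$.

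A system is *full* if $A=F_A^\times=P_A$. We regard a full system as a structure with universe $F_A$ in the language $\mathcal L_R$ of rings with functions $x\mapsto x^r$, where $0^r=0$.

For $A\subseteq B$, write $\operatorname{rk}(B/A)=\dim_{\mathbb Q}B/A$. When this is finite, put
$$\delta(B/A)=\operatorname{td}(F_B/F_A)+\dim_E(P_B/P_A)-\operatorname{rk}(B/A).$$
For a finite tuple $x$, put $\delta(x/A)=\delta(\langle A,x\rangle/A)$. The function $\delta$ is additive in towers, is at most the rank, and is submodular:
$$\delta(BD/D)\le\delta(B/B\cap D).$$
We say that $A$ is *strong* in $B$, written $A\le B$, if $\delta(x/A)\ge0$ for all finite tuples $x$ from $B$. This relation is transitive and passes to unions of chains. If $A\le C$, $A\subseteq B\subseteq C$ and $\delta(B/A)=0$, then $B\le C$.

The *locus* of $x\in B^n$ over $A$ is the pair $(V,L)$, where $V$ is the Zariski locus of $x$ over $F_A$ and $L^\perp$ is the space of $E$-linear relations of $x$ in $P_B/P_A$.

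Let $e$ be a $\mathbb Q$-basis of $B/A$ with locus $(V,L)$. The systems between $A$ and $B$ are the systems $B_H=\langle A,\,e^u: u\in\mathbb Z^n\text{ trivial on }H\rangle$, for subtori $H$. By the theorem on generic fibre dimension,
$$\delta(B/B_H)=\dim_e(V\cap eH)+\dim(L\cap H_E)-\dim H.\tag{3.1}$$

For a variety $V\subseteq\mathbb G_m^n$ over $F_B$ and a subspace $L\subseteq E^n$, the set of *solutions* of $(V,L)$ in $B$ is
$$\operatorname{Sol}_B(V,L)=V_L\cap L(B).$$
If $y\in L(B)$, then $\operatorname{Sol}_B(y^{-1}V,L)=y^{-1}\operatorname{Sol}_B(V,L)$. We will often translate in this way.

**Lemma 3.1.** *Suppose that $A=P_A$, that $B\ne A$ has finite rank $n$ over $A$, and that $\delta(B/B')<0$ whenever $A\subsetneq B'\subsetneq B$. Then $B/A$ has a basis $e$ whose locus $(V,L)$ satisfies $e\in L(B)$. Every such basis is a solution of its locus, and $\dim V+\dim L-n=\delta(B/A)$.*

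*Proof.* Adjust any basis by an element of $A^n$ using (2.1), and apply (3.1). ∎

**Lemma 3.2.** *Let $A\subseteq B$ and $x\in\operatorname{Sol}_B(V,L)\setminus A^n$. Suppose that $x\in U\subseteq V$, where $U$ is a variety over $F_A$ with $\dim U+\dim L\le n$. Then $\delta(x/A)\le0$. If equality holds, then $\dim U+\dim L=n$, and the locus of $x$ over $A$ is $(U',L)$ with $\dim U'=\dim U$.*

*Proof.* Let $H$ be the subtorus cut out by the characters $u$ with $x^u\in A$. Then $\dim H=\operatorname{rk}(\langle A,x\rangle/A)\geq1$, and $xH$ is defined over $F_A$. Hence
$$\delta(x/A)\le\dim_x(U\cap xH)+\dim(L\cap H_E)-\dim H.$$
If $H\ne G$, the right side is negative because $x\in V_L$. If $H=G$, the assertions are immediate. ∎

The *$d$-closure* of $Y\subseteq G$ is the common zero set of the polynomials of degree at most $d$ that vanish on $Y$. It is defined over $\mathbb Q(Y)$ and is unaffected by extending the coefficient field.

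**Lemma 3.3.** *For each $d$ there is an integer $N(d)\ge1$ with the following property. Suppose that $\mu\le B$, that $V\ne G$ has complexity $\le d$, and that $Y\subseteq\operatorname{Sol}_B(V,L)$. If the $d$-closure $U$ of $Y$ satisfies $\dim U+\dim L<n$, then $|Y|\le N(d)$.*

*Proof.* Put $s=\binom{2d}{d}$. By linear algebra, some $Z\subseteq Y$ with $|Z|\le s$ has $d$-closure $U$. Then $U\subseteq V$ is defined over $\mathbb Q(Z)$, and $\delta(Z/\mu)\le ds$.

Successively add to $Z$ points of $Y$ outside $\langle Z\rangle^n$. By Lemma 3.2, each addition lowers $\delta(Z/\mu)$, which stays non-negative. So there are at most $ds$ additions. Thus $Y\subseteq V^\circ\cap\Delta^n$ for a group $\Delta$ of rank at most $d(s+ds)$, and Lemma 2.4 applies. ∎

**Definition.** A *test pair* is a pair $(V,L)$ such that $n\ge2$, $V$ is Kummer-generic with trivial stabilizer in $G$, $\dim V+\dim L=n$, and $V_L\ne\varnothing$. Its complexity is that of $V$, and it is *over $A$* if $V$ is defined over $F_A$. A solution is *generic over $A$* if its locus over $A$ is $(V,L)$.

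For fixed $d$ and $L$, being a test pair of complexity $\le d$ is a definable condition on $V$ in the language of rings.

Let $(V,L)$ be a test pair. Taking $H$ of dimension one in the definition of $V_L$ gives $L\cap\mathbb Q^n=0$. Taking $H$ of codimension one gives $T(V)=G$ and $L^\perp\cap\mathbb Q^n=0$. In particular, $0<\dim V<n$. Lemmas 3.2 and 3.3 give two further properties.

**(Dichotomy)** If $A\le B$ and $(V,L)$ is over $A$, then every solution in $B$ lies in $A^n$ or is generic over $A$.

**(Interpolation)** If $\mu\le B$ and $V$ has complexity $\le d$, then any $N(d)+1$ solutions in $B$ have $d$-closure $V$. Hence $V$ is defined over the field they generate, and every variety of complexity $\le d$ containing them contains $V$.

A proper extension $B$ of $A$ of finite rank is *minimal* if $\delta(B/A)=0$ and $\delta(B'/A)>0$ whenever $A\subsetneq B'\subsetneq B$.

**Lemma 3.4.** *Let $A$ be full.*

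1. *For each test pair $(V,L)$ over $A$, there is an extension $A[V,L]=\langle A,e\rangle$ generated by a generic solution. It is unique up to isomorphism over $A$, and it is minimal.*
2. *Every minimal extension of $A$ has this form.*
3. *If $B=\langle A,e\rangle=\langle A,e'\rangle$, where $e,e'$ are generic solutions over $A$ of test pairs $(V,L),(V',L')$, then $|\operatorname{Sol}_B(V,L)|=|\operatorname{Sol}_B(V',L')|$.*

*Proof.* (1) Embed the group $A\times\mathbb Q^n$ in the multiplicative group of $F_A(V)^{\rm alg}$, using a compatible system of roots of a generic point of $V$. This map is injective because $T(V)=G$. Also embed it in the module $A\times(E^n/L^\perp)$, which is possible because $L^\perp\cap\mathbb Q^n=0$. The standard basis of $\mathbb Q^n$ is then a generic solution. Minimality follows from (3.1).

For uniqueness, let $e$ be any generic solution in an extension $B$, and choose compatible $m$-th roots $e_m\in L(B)$. The Zariski locus of $e_m$ is the irreducible variety $[m]^{-1}V$. Moreover, $e_m^r\in A$ exactly when $r\in L^\perp$, and then $e_m^r=1$. These facts determine $\langle A,e\rangle$.

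(2) Let $B$ be a minimal extension of $A$. Since $A$ is full, extensions of rank one have $\delta=1$, so $n\ge2$. Choose $e$ and $(V,L)$ by Lemma 3.1. As $A=F_A^\times$, we have $T(V)=G$. By Fact 2.5, after replacing $e$ by a root in $L(B)$ we may assume that $V$ is Kummer-generic.

We have $V\ne G$, since otherwise $L=0$ and $e=1$. So $e\in V^\circ$, and the stabilizer of $V$ is finite. Let $x\mapsto x^Q$ be an isogeny of $G$ with this kernel. Then $V^Q$ has trivial stabilizer. It is Kummer-generic because $[m]^{-1}(V^Q)=([m]^{-1}V)^Q$. By Lemma 3.1, the locus of $e^Q$ is the required test pair.

(3) Choose $\ell\geq1$ and $y$ with $y^\ell=e$ such that $e'=ay^Q$, where $a\in A^n$ and $Q$ is a non-singular integer matrix. By Kummer genericity, the Zariski locus of $y$ is both $[\ell]^{-1}V$ and the preimage of $a^{-1}V'$ under $Q$. Its stabilizer is therefore both $\ker[\ell]$ and $\ker Q$.

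Hence $Q=\ell Q_0$ with $Q_0\in\mathrm{GL}_n(\mathbb Z)$, and $e'=ae^{Q_0}$. It follows that $V'=aV^{Q_0}$, $L'=Q_0L$ and $a\in L'(A)$. The map $x\mapsto ax^{Q_0}$ is a bijection between the solution sets. ∎

## 4. The collapse

Put $\rho(d)=d(2d+1)(N(d)+1)$. Fix a non-decreasing integer-valued function $\nu$ with
$$\nu(d)\ge 2N(d)\,c(d,\rho(d)).$$
Let $\mathcal K$ be the class of systems $B$ such that $\mu\le B$ and, for every $d$, every test pair over $B$ of complexity $\le d$ has at most $\nu(d)$ solutions in $B$. This class is closed under subsystems and unions of chains. It contains $\mu$ by Lemma 2.4.

**Lemma 4.1.** *Let $\mu\le C$. Let $D_1,D_2\le C$, possibly equal, satisfy $C\cap F_{D_i}^\times=D_i$. Suppose that a test pair $(V,L)$ of complexity $\le d$ has more than $\nu(d)$ solutions in $C$. Then one of the following holds.*

- *(i) For some solution $x$ and some $i$, the variety $x^{-1}V$ is defined over $F_{D_i}$.*
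- *(ii) There is a finite non-empty set $Z$ of solutions such that $V$ is defined over $\mathbb Q(Z)$ and some solution is generic over both $\langle D_1,Z\rangle$ and $\langle D_2,Z\rangle$.*

*If $\operatorname{rk}(C/D_1)\le d$, then (i) holds with $i=1$.*

*Proof.* Write $N=N(d)$ and $\rho=\rho(d)$. Suppose that more than $Nc(d,\rho)$ solutions lie in a subsystem of rank at most $\rho$ over $D_i$. By Lemma 2.4, more than $N$ of them are congruent modulo $(F_{D_i}^\times)^n$, and hence modulo $D_i^n$. Translate by one of these and apply Interpolation. This gives (i), and in particular proves the last assertion.

In general, start with a set $Z$ of $N+1$ solutions. Then $V$ is defined over $\mathbb Q(Z)$, and
$$0\le\delta(Z/D_1)+\delta(Z/D_2)\le2d(N+1).$$
By Lemma 3.2, adding a solution to $Z$ increases neither summand. Add solutions one at a time as long as this lowers the sum. At the end, $|Z|\le(2d+1)(N+1)$. By Lemma 3.2 again, for each $i$, every solution now lies in $\langle D_i,Z\rangle^n$ or is generic over $\langle D_i,Z\rangle$.

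If (ii) fails, then every solution lies in one of the two sets $\langle D_i,Z\rangle^n$. One of them contains more than $Nc(d,\rho)$ solutions, and the first paragraph applies. ∎

**Lemma 4.2.** *Every $A\in\mathcal K$ has a full strong extension in $\mathcal K$.*

*Proof.* We first show that a strong extension $B=\langle A,z\rangle$ of rank one belongs to $\mathcal K$. Suppose that a test pair $(V,L)$ of complexity $\le d$ has more than $\nu(d)$ solutions in $B$.

Assume that $z\notin P_A$. Any solution $x$ satisfies $x^m=az^q$ for some $m\geq1$, $a\in A^n$ and $q\in\mathbb Z^n$. Since $x\in L(B)$, we get $q\in L\cap\mathbb Q^n=0$. So all solutions lie in $A^n$. By Interpolation the pair is over $A$, contradicting $A\in\mathcal K$.

Assume that $z\in P_A$. Since $A\le B$, the element $z$ is transcendental over $F_A$, so $B\cap F_A^\times=A$. By Lemma 4.1, we may translate so that the pair is over $A$. Some solution lies outside $A^n$ and is therefore generic over $A$. It has rank $n\ge2$ over $A$, a contradiction.

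Now any $z\in F_A^\times\setminus A$ can be adjoined to $A$ with all its roots. The resulting group is $A\times\mathbb Q$, and we give it the module $P_A\times E$. Similarly, any $z\in P_A\setminus A$ can be adjoined by making it transcendental over $F_A$. Both extensions have rank one and $\delta=0$. Iterating these operations and taking unions gives a full system. ∎

Call $M\in\mathcal K$ *closed* if $M$ is full and $M[V,L]\notin\mathcal K$ for every test pair $(V,L)$ over $M$.

**There is a closed system of cardinality at most $2^{\aleph_0}$.** To build one, start with a full extension of $\mu$ given by Lemma 4.2, and enumerate the test pairs over it. For each pair, keep adjoining a generic solution and applying Lemma 4.2, as long as this stays in $\mathcal K$. This stops after finitely many steps because of the bound $\nu$. Once $M[V,L]\notin\mathcal K$, the same holds for every full $M'\supseteq M$, since $M[V,L]\subseteq M'[V,L]$. Take unions at limit stages, and repeat the whole procedure $\omega$ times. The cardinality bound holds because $|E|\le2^{\aleph_0}$.

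**Proposition 4.3.** *Let $M$ be closed and let $A\le M$ be full. Every minimal extension $B\in\mathcal K$ of $A$ embeds in $M$ over $A$.*

*Proof.* Write $B=A[V_0,L_0]$. Put $C=M[V_0,L_0]=\langle M,e\rangle$, and identify $B$ with $\langle A,e\rangle$. Then $C=MB$, the fields $F_M,F_B$ are algebraically independent over $F_A$, and $P_M\cap P_B=A$. Consequently $C\cap F_B^\times=B$, and clearly $C\cap F_M^\times=M$.

We have $M\le C$. We also have $B\le C$: an extension of $B$ of finite rank in $C$ has the form $BM'$ with $A\subseteq M'\subseteq M$, and $\delta(BM'/B)=\delta(M'/A)\ge0$.

Since $M$ is closed, some test pair $(V,L)$ of complexity $\le d$ has more than $\nu(d)$ solutions in $C$. The following claim applies to this pair and to its translates.

*Claim. If $Z\subseteq C^n$ is finite and $(V,L)$ is over $\langle A,Z\rangle$, then no solution is generic over both $M_Z=\langle M,Z\rangle$ and $B_Z=\langle B,Z\rangle$.*

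Factor each $z\in Z$ as $z_Mz_B$, with $z_M\in M^n$ and $z_B\in B^n$. Let $A'$ be generated by $A$ and these factors. Then $F_{M_Z}$ and $F_{B_Z}$ are algebraically independent over $F_{A'}$.

Suppose that $x=x_Mx_B$ is generic over $M_Z$. The Zariski locus of $x_B$ over $F_{M_Z}$ is $x_M^{-1}V$. By independence it is defined over $F_{A'}$. So is $V$, whose stabilizer is trivial. Hence $x_M\in F_{A'}^n$, and so $x\in F_{B_Z}^n$. Since $\dim V>0$, the point $x$ is not generic over $B_Z$. This proves the claim.

By the claim and Lemma 4.1, we may translate so that $(V,L)$ is over $D$, where $D$ is $M$ or $B$. Let $D^*$ be the other one. Since $D\in\mathcal K$, some solution $x$ lies outside $D^n$, and it is generic over $D$.

Write $x=yy^*$ with $y\in D^n$ and $y^*\in(D^*)^n$. For $r\in L^\perp\cap R^n$, we have $y^r=(y^*)^{-r}\in P_M\cap P_B=A$. By (2.1), we can choose the factorization with $y\in L(D)$. Now $y^{-1}V$ is the Zariski locus of $y^*$ over $F_D$, so it is defined over $F_A$. Translating again, we may assume that $(V,L)$ is over $A$.

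By Dichotomy and the claim with $Z=\varnothing$, every solution lies in $M^n\cup B^n$. Since $M,B\in\mathcal K$, there are solutions $b\in B^n\setminus M^n$ and $b'\in M^n\setminus B^n$. Both are generic over $A$. Minimality gives $B=\langle A,b\rangle$, and Lemma 3.4(1) gives $\langle A,b\rangle\cong\langle A,b'\rangle\subseteq M$. ∎

To show that closedness is first order, we bound the possible reasons for $M[V,L]\notin\mathcal K$.

**Lemma 4.4.** *For every $d$ there is a finite set $\mathcal Q_d$ of tuples of rational matrices with the following property. Let $M\in\mathcal K$ be full, let $(V,L)$ be a test pair over $M$ of complexity $\le d$, and suppose that $C=M[V,L]=\langle M,e\rangle\notin\mathcal K$. Then there are $d'\le d$, a test pair $(V',L')$ of complexity $\le d'$, and distinct solutions $x_0=1,x_1,\dots,x_{\nu(d')}$ of it in $C$ such that*
$$x_i\equiv e^{Q_i}\pmod M,\qquad (Q_i)_i\in\mathcal Q_d,\qquad Q_iL\subseteq L'=Q_1L.$$

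Here the congruence is computed coordinatewise in the $\mathbb Q$-vector space $C/M$.

*Proof.* **Step 1: bounding $d'$.** Choose $d'$ least such that a test pair $(V',L')$ of complexity $\le d'$ has more than $\nu(d')$ solutions in $C$. Say $V'\subseteq\mathbb G_m^{n'}$.

Suppose that $d'>d$. Then $\operatorname{rk}(C/M)\le d'$, so by Lemma 4.1 we may assume that $(V',L')$ is over $M$. Since $M\in\mathcal K$, it has a solution generic over $M$, and this solution generates $C$ by minimality. By Lemma 3.4(3), the pair $(V,L)$ has more than $\nu(d')\ge\nu(d)$ solutions. This contradicts the choice of $d'$. So $d'\le d$.

**Step 2: choosing the solutions.** There are solutions $x_0,x_1$ of $(V',L')$ such that the $E$-linear relations of $x_1/x_0$ over $M$ are exactly $L'^\perp$. To see this, apply Lemma 4.1 with $D_1=D_2=M$. In case (i), let $x_0$ be the given solution; the translated pair has a solution generic over $M$, because $M\in\mathcal K$. In case (ii), take $x_0\in Z$ and $x_1$ generic over $\langle M,Z\rangle$.

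Translate so that $x_0=1$. Put $s=\nu(d')$ and choose further distinct solutions $x_2,\dots,x_s$. Define $Q_i$ by $x_i\equiv e^{Q_i}$. The relations of $x_i$ over $M$ are $(Q_iL)^\perp$. So $Q_iL\subseteq L'$, with equality for $i=1$.

**Step 3: finitely many matrices.** Let $\Psi$ be the set of tuples $(y_1,\dots,y_s)$ for which
$$1,y_1,\dots,y_s\in U^\circ$$
for some irreducible $U\subseteq\mathbb G_m^{n'}$ of complexity $\le d'$ and dimension $\dim V'$. This set is constructible over $\mathbb Q$. For a given $d$, only finitely many sets $\Psi$ arise. Fix a finite partition of each into locally closed pieces, and let $\Psi_0$ be the piece containing $\bar x=(x_1,\dots,x_s)$.

Let $W$ be the Zariski locus of $(e,\bar x)$ over $F_M$. Then $\dim W=\dim V$, and $T(W)$ is the $n$-dimensional torus whose rational cocharacter space is the graph of $(Q_1,\dots,Q_s)$. Thus $T(W)$ determines the matrices. By Fact 2.2, it suffices to prove that $W$ is cd-maximal in $V\times\overline{\Psi_0}$.

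Suppose instead that $W\subsetneq W'\subseteq V\times\overline{\Psi_0}$, with $W'$ irreducible and $\operatorname{cd}W'\le n-\dim V$. Let $S$ be the identity component of the kernel of the surjection $T(W')\to\mathbb G_m^n$. Then
$$\dim S=\dim T(W')-n\le\dim W'-\dim V.$$
A component through $(e,\bar x)$ of the fibre of $W'\to V$ has dimension at least $\dim W'-\dim V>0$, and it lies in $(e,\bar x)S$. So it equals that coset. Hence $S\ne1$ and $\bar xS\subseteq\overline{\Psi_0}$.

Choose a non-zero cocharacter $(w_1,\dots,w_s)$ of $S$, put $w_0=0$, and let $\tau$ be transcendental over $F_C$. The set $\Psi_0$ is open in its closure and contains $\bar x$, so it contains $(x_i\tau^{w_i})_{1\le i\le s}$. Thus, for some $U$ as in the definition of $\Psi$,
$$x_i\tau^{w_i}\in U^\circ\qquad(0\le i\le s).$$
Apply Lemma 2.4 to the group $F_C^\times\tau^{\mathbb Z}$. The $w_i$ take at most $c(d',1)$ values, so some value $w$ occurs more than $N(d')$ times. By Interpolation, $\tau^{-w}U\supseteq V'$. These varieties are irreducible of the same dimension, so they are equal.

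Therefore $x_i\tau^{w_i-w}\in V'$ for every $i$. Since $\tau$ is transcendental over $F_C$ and $x_i\in(V')^\circ$, we get $w_i=w$ for every $i$. As $w_0=0$, all the $w_i$ vanish, a contradiction. ∎

**Proposition 4.5.** *Every $\mathcal L_R$-elementary extension $M^*$ of a closed system $M$ is closed.*

*Proof.* Clearly $M^*$ is a full system.

Suppose that $\mu\not\le M^*$, and choose $B\subseteq M^*$ of least rank with $\delta(B/\mu)<0$. By Lemma 3.1, $B$ is generated by a solution $e$ of a pair $(V,L)$ defined over $\mathbb Q^{\rm alg}$ with $\dim V+\dim L<n$. By Lemma 3.3, the definable set $\operatorname{Sol}_M(V,L)$ is finite. It therefore equals $\operatorname{Sol}_{M^*}(V,L)$. So $B\subseteq M$, a contradiction.

For fixed $d$ and $L$, the bound $\nu(d)$ on solutions of test pairs is a first-order statement. Thus $M^*\in\mathcal K$.

Finally, fix $d$ and $L$, and let $\ell$ be a common denominator for the matrices in $\mathcal Q_d$. Consider the following condition on a test pair $(V,L)$ over $M$ of complexity $\le d$.

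> There are $d'\le d$, a tuple $(Q_0,\dots,Q_{\nu(d')})\in\mathcal Q_d$ with $Q_iL\subseteq L':=Q_1L$, and points $a_i\in L'(M)$ such that, for a Zariski generic point $y$ of $[\ell]^{-1}V$ over $F_M$, the points $a_iy^{\ell Q_i}$ are distinct and lie in $V'_{L'}$ for some test pair $(V',L')$ of complexity $\le d'$.

There are finitely many choices of $d'$, $(Q_i)$ and $L'$. The assertion about generic $y$ is a constructible condition on the $a_i$ and the coefficients of $V$. So the whole condition is first order.

In $M[V,L]$, choose $y\in L(M[V,L])$ with $y^\ell=e$. It is Zariski generic in $[\ell]^{-1}V$. The condition then exhibits $\nu(d')+1$ solutions of a test pair, so it implies $M[V,L]\notin\mathcal K$. This implication is equally valid over $M^*$. Conversely, Lemma 4.4 shows that $M[V,L]\notin\mathcal K$ implies the condition.

The condition holds for every such test pair over $M$, and hence for every such test pair over $M^*$. So $M^*$ is closed. ∎

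## 5. The strongly minimal field

Fix a closed system $M_0$ of cardinality $2^{\aleph_0}$, which exists by Section 4. Its underlying field is isomorphic to $\mathbb C$. Let $\mathfrak M$ be a monster model of its theory. By Proposition 4.5, $\mathfrak M$ is closed.

**Lemma 5.1.** *If $M\preceq\mathfrak M$ and $M\subsetneq B\subseteq\mathfrak M$ has finite rank over $M$, then $\delta(B/M)>0$.*

*Proof.* Take a counterexample of least rank. If $\delta(B/M)<0$, then Lemmas 3.1 and 3.3 put a basis of $B/M$ in a finite $M$-definable set. If $\delta(B/M)=0$, the extension is minimal, and Lemma 3.4(2) and the bound $\nu$ do the same. In either case the basis lies in $M$, a contradiction. ∎

Let $A\le\mathfrak M$ be small. Call $z$ *free over $A$* if $\delta(B/A)\ge1$ for every $B\supseteq A$ of finite rank that contains $z$. In that case $z\notin F_A\cup P_A$, the system $\langle A,z\rangle$ is strong, and its isomorphism type over $A$ does not depend on $z$.

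If $A\subseteq M\preceq\mathfrak M$, then every $z\notin M$ is free over $A$. Indeed, for $B\ni z$,
$$\delta(B/A)\ge\delta(BM/M)+\delta(B\cap M/A)\ge1.$$

**Proposition 5.2.** *Every isomorphism $f:A\to A'$ between small strong subsystems of $\mathfrak M$ is elementary.*

*Proof.* We first extend $f$ to small full strong subsystems. If $z\in F_A^\times\setminus A$, extend $f$ to a field isomorphism $F_A\to F_{A'}$, and let $z'$ be the image of $z$. Strongness gives $z\notin P_A$ and $z'\notin P_{A'}$. So the restriction $\langle A,z\rangle\to\langle A',z'\rangle$ is an isomorphism of systems. If $z\in P_A\setminus A$, argue in the same way with the roles of fields and modules exchanged. In both cases $\delta=0$, so the new systems are strong. Iterate and take unions.

We now show that isomorphisms between small full strong subsystems form a back-and-forth system. Let $A$ be full and let $z\in\mathfrak M$ be non-zero. If $z$ is free over $A$, send it to an element free over $A'$, and extend to full systems.

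Otherwise $z$ lies in some $B\supseteq A$ of finite rank with $\delta(B/A)=0$. We extend $f$ to $B$ by induction on this rank. If $B\ne A$, choose a minimal extension $B_1\subseteq B$ of $A$. Proposition 4.3 extends $f$ to $B_1$. Both $B_1$ and its image are strong, so $f$ extends further to a small full strong $A_1\supseteq B_1$. Now
$$0\le\delta(BA_1/A_1)\le\delta(B/B\cap A_1)\le0,$$
and $\operatorname{rk}(BA_1/A_1)<\operatorname{rk}(B/A)$. The induction hypothesis applies. ∎

*Proof of Theorem A.* For every small $M\preceq\mathfrak M$, the system $M$ is strong, and all elements outside $M$ are free over it. By Proposition 5.2 they have the same type over $M$. Thus the theory is strongly minimal. The action of $R$ is faithful, since it is faithful on $\mu$.

Let $f$ be an endomorphism of the multiplicative group, definable over a small model $M$. Take $x\notin M$ and put $y=f(x)$. By Proposition 5.2, an element free over $\langle M,x\rangle$ is not algebraic over it. So $y$ is not free, and some $B\supseteq\langle M,x,y\rangle$ of finite rank over $M$ has $\delta(B/M)=1$. Choose $B$ of least rank. By submodularity and Lemma 5.1, $B$ is contained in every strong subsystem containing $M,x,y$.

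Take independent generic elements $x_1,x_2$ over $M$, and put $x_3=x_1x_2$. Let $B_i$ be the image of $B$ under an automorphism over $M$ sending $x$ to $x_i$. For $i\ne j$, the system $\langle M,x_i,x_j\rangle$ is strong and has $\delta=2$ over $M$. Hence
$$2\le\delta(B_iB_j/M)\le2-\delta(B_i\cap B_j/M).$$
It follows that $B_i\cap B_j=M$, that $F_{B_i}$ and $F_{B_j}$ are algebraically independent over $F_M$, and that $B_iB_j$ is strong. Since $f(x_3)=f(x_1)f(x_2)$, we get $B_3\subseteq B_1B_2$.

Write a basis $z$ of $B_3/M$ as $z_1z_2$, with $z_i$ from $B_i$. Let $W$ be its Zariski locus over $F_M$. By independence, $z_1^{-1}W$ is the locus of $z_2$ over $F_{B_1}$, and it is defined over $F_M$. So $z_1$ lies in a coset of $\operatorname{Stab}W$ defined over $F_M$. The same holds for $z_2$, and hence for $z$. Since $z$ is multiplicatively independent over $M$, the stabilizer is the whole torus, and so is $W$.

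Consequently $1=\delta(B/M)=\dim_E(P_B/M)$. Thus $y^m=ax^r$ for some $m\ge1$, $r\in R$ and $a\in M$. The homomorphism $x\mapsto f(x)^m/x^r$ is constant on a cofinite set, so it is trivial. Evaluating on $m$-th roots of unity gives $r/m\in E\cap\widehat{\mathbb Z}=R$. Then $f(x^m)=(x^m)^{r/m}$ for all $x$, so $f$ is the power map with exponent $r/m$.

For the converse, let $R'$ be the ring of definable endomorphisms of the multiplicative group of a strongly minimal field of characteristic zero. A non-zero element of $R'$ is surjective with finite kernel, so it is a positive integer times a unit. Thus $R'$ is torsion-free and $E'=\mathbb Q\otimes R'$ is a division ring. The action on $\mu$ embeds $E'$ in $\mathbb A$ (compare [J, Section 3.2]). If $r\in R'$ and $r/m\in\widehat{\mathbb Z}$, then $r$ kills the $m$-th roots of unity, so $r/m\in R'$. Hence $R'=E'\cap\widehat{\mathbb Z}$. ∎

Fix a field embedding $\iota$ of $E$ in the underlying field $\mathbb C$ of $M_0$. The next lemma adapts the differential argument of Ax [Ax], as used by Kirby for exponential fields [Ki].

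**Lemma 5.3.** *Let $M_0\preceq M\preceq M'$ and $a\in M'\setminus M$. There is a derivation $\partial$ of $M'$, zero on $M$, such that $\partial a=a$ and*
$$\frac{\partial(x^r)}{x^r}=\iota(r)\frac{\partial x}{x}\qquad(x\ne0,\ r\in R).\tag{5.1}$$

*Proof.* Write $\operatorname{dlog}x=dx/x$. It suffices to show that $da\in\Omega_{M'/M}$ is not in the span of the forms $\operatorname{dlog}x^r-\iota(r)\operatorname{dlog}x$. Suppose that it is a finite linear combination of them. Choose $B$ of finite rank over $M$ containing $a$ and all the elements $x,x^r$ that occur. Put $F=F_B$.

Let $\mathcal D$ be the $F$-space of derivations $\partial$ of $F$ over $M$ for which $x\mapsto\partial x/x$ extends from $B$ to an $R$-linear map $P_B\to F$, with $R$ acting on $F$ through $\iota$. This requirement amounts to $\operatorname{rk}(B/M)-\dim_E(P_B/M)$ linear conditions. Thus
$$\dim_F\mathcal D\ge\delta(B/M).$$
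Every $\partial\in\mathcal D$ kills the chosen forms, and hence kills $a$. Let $F_0$ be the common field of constants of $\mathcal D$. It is algebraically closed, and $B_0=B\cap F_0^\times$ is a subsystem containing $M$ and $a$.

Choose a basis $b$ of $B/B_0$, and a basis $\ell_1,\dots,\ell_s$ of its $E$-linear relations over $P_{B_0}$. The forms
$$\omega_j=\sum_i\iota(\ell_{ji})\operatorname{dlog}b_i\in\Omega_{F/F_0}$$
are closed and are annihilated by $\mathcal D$. Logarithmic differentials of elements that are multiplicatively independent modulo $F_0^\times$ are linearly independent over $F_0$ [Ax]. So the $\omega_j$ are linearly independent over $F_0$.

They are also linearly independent over $F$. Otherwise, take a shortest relation $\sum f_j\omega_j=0$ with one coefficient equal to $1$. By Cartan's formula, the Lie derivative of $\omega_j$ along each $\partial\in\mathcal D$ is zero. So $\sum(\partial f_j)\omega_j=0$, and minimality puts every $f_j$ in $F_0$, a contradiction.

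Therefore $\dim_F\mathcal D\le\operatorname{td}(F/F_0)-s\le\delta(B/B_0)$. It follows that $\delta(B_0/M)\le0$. Since $a\in B_0\setminus M$, this contradicts Lemma 5.1. ∎

## 6. The C-minimal field

Order $E$, and fix an ordered $E$-vector space $\Gamma_0\ne0$. For $k\succeq M_0$ and an ordered $E$-vector space $\Gamma\supseteq\Gamma_0$, consider the Hahn field $k((t^\Gamma))$. It is algebraically closed and spherically complete. Write $\mathcal O$ for its valuation ring and $\mathfrak m$ for its maximal ideal.

Every non-zero element is uniquely of the form $at^\gamma(1+\varepsilon)$, with $a\in k^\times$ and $\varepsilon\in\mathfrak m$. Define
$$\big(at^\gamma(1+\varepsilon)\big)^r=a^r\,t^{r\gamma}\exp\big(\iota(r)\log(1+\varepsilon)\big).\tag{6.1}$$
This is an $R$-module structure, and $v(x^r)=r\,v(x)$. Let $\mathcal L_{R,v}$ be $\mathcal L_R$ with a predicate for $\mathcal O$. We will prove Theorem B for $K_0=M_0((t^{\Gamma_0}))$.

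### 6.1. An auxiliary model complete theory

We use the separated power series rings
$$\mathbb Q[[\varpi]]\langle Y_1,\dots,Y_m\rangle[[X_1,\dots,X_n]]=\mathbb Q[Y][[\varpi,X]]$$
of [CLR]. They form a separated Weierstrass system in the sense of [CL]. Fix $0<\gamma_0\in\Gamma_0$ and interpret $\varpi$ as $t^{\gamma_0}$. Hahn summation interprets these series as functions on $\mathcal O^m\times\mathfrak m^n$, and gives each of our Hahn fields a separated analytic structure.

Let $\mathcal L_{\rm an}$ be the language of valued fields with inversion and these functions, extended by zero. Let $T_{\rm an}$ be the theory of algebraically closed valued fields with such an analytic structure and $\varpi\ne0$.

**Fact 6.1.**

1. *$T_{\rm an}$ has quantifier elimination* [CL, Theorem 4.5.15], *and its models are C-minimal* [CH, Section 4.1]. *Hence the type of an element over a model is determined by its type in the language of valued fields.*
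2. *A substructure of a model is henselian, and its analytic structure extends uniquely to its algebraic closure* [CL, Section 4.5, Theorem 4.5.11]. *Hence this algebraic closure is a submodel, and a field embedding of it into a model is an $\mathcal L_{\rm an}$-embedding if its restriction to the substructure is one.*
3. *If $F\subseteq K$ are models and $z\in K$, then the substructure $F\{z\}$ generated by $F$ and $z$ is an immediate extension of $F(z)$.*

Part (3) follows from [CL, Theorem 5.5.3]. That theorem writes a one-variable term over $F$, outside a finite subset of $\mathcal O$, piecewise as a rational function over $F$ times a strong unit. A strong unit takes finitely many values modulo $1+\mathfrak m$. Apply this in the variables $z$ and $1/z$, and transfer from $F$ to $K$ by (1).

A *split field* is a model $K$ of $T_{\rm an}$ together with a field of representatives $k\subseteq\mathcal O$ and a homomorphic section $\gamma\mapsto t^\gamma$ of $v:K^\times\to\Gamma$. Embeddings of split fields respect these data. The following is an Ax–Kochen–Ershov embedding lemma; compare [BD].

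**Lemma 6.2.** *Let $F\subseteq K_1$ and $K_2$ be split fields, and let $f:F\to K_2$ be an embedding. Let $\alpha:k_1\to k_2$ and $\beta:\Gamma_1\to\Gamma_2$ be embeddings of fields and of ordered groups, extending those induced by $f$. If $K_2$ is spherically complete or $|K_1|^+$-saturated, then $f$ extends to an embedding of $K_1$ inducing $\alpha$ and $\beta$.*

*Proof.* By Zorn's lemma, assume that $f$ is maximal among embeddings of split subfields compatible with $\alpha$ and $\beta$. Let $k_F,\Gamma_F$ be the field of representatives and the value group of $F$.

Suppose that $z\in k_1\setminus k_F$. The valued field types of $z$ and $\alpha(z)$ correspond under $f$. By Fact 6.1(1), $f$ extends to $F\{z\}$. By Fact 6.1(3), this field has residue field $k_F(z)$. So $k_F(z)$ is relatively algebraically closed in $F\{z\}$, and $F\{z\}$ is linearly disjoint from $k_F(z)^{\rm alg}$ over $k_F(z)$. We can therefore extend $f$ to $F\{z\}^{\rm alg}$ so that it agrees with $\alpha$ on $k_F(z)^{\rm alg}$. By Fact 6.1(2), this is an embedding of a larger split subfield, a contradiction.

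Suppose that $\gamma\in\Gamma_1\setminus\Gamma_F$. For each $m$, the valued field types of $t^{\gamma/m!}$ and $t^{\beta(\gamma)/m!}$ correspond. Thus $f$ extends to $\bigcup_mF\{t^{\gamma/m!}\}$, and then to its algebraic closure. This is a split subfield with residue field $k_F$ and value group $\Gamma_F+\mathbb Q\gamma$, again a contradiction.

So $K_1/F$ is immediate. Suppose that $z\in K_1\setminus F$. Choose $z'\in K_2$ in the intersection of the chain of balls
$$\{x:v(x-f(a))\ge\beta(v(z-a))\}\qquad(a\in F).$$
The values $v(z-a)$ have no maximum, so $v(z'-f(a))=\beta(v(z-a))$ for all $a$. As $F$ is algebraically closed, the valued field types of $z$ and $z'$ correspond. Then $f$ extends to $F\{z\}^{\rm alg}$, a contradiction. ∎

Let $T^+$ be the three-sorted theory of split fields $(K,k,\Gamma)$ in which $k$ is a model of the Morleyized elementary diagram of $M_0$ and $\Gamma$ is an ordered $E$-vector space. Formula (6.1) defines the maps $x\mapsto x^r$ uniformly in models of $T^+$.

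**Corollary 6.3.** *The theory $T^+$ is model complete. If $K_1=k((t^\Gamma))$ is one of our Hahn fields, then every $T^+$-elementary extension of $K_1$ embeds elementarily over $K_1$ in a Hahn field $k'((t^{\Gamma'}))$, with $k'\succeq k$, $\Gamma'\supseteq\Gamma$, and the natural inclusion of $K_1$.*

*Proof.* Let $F\subseteq K$ be models of $T^+$, and let $F^*\succeq F$ be sufficiently saturated. The theories of the residue field sort and of non-zero ordered $E$-vector spaces are model complete. So these two sorts of $K$ embed in those of $F^*$ over those of $F$. By Lemma 6.2, $K$ embeds in $F^*$ over $F$. Robinson's test gives model completeness.

For the second assertion, let $k'$ and $\Gamma'$ be the residue field and value group of the extension. Apply Lemma 6.2 with $F=K_1$, target $k'((t^{\Gamma'}))$, and $\alpha,\beta$ the identity maps. ∎

### 6.2. Automorphisms

Fix Hahn fields $K_1=k((t^\Gamma))\subseteq K_2=k'((t^{\Gamma'}))$ as in Corollary 6.3.

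**Lemma 6.4.** *Let $z=at^\gamma$, with $a\in k'^\times$ and $\gamma\in\Gamma'$, and suppose that $z\notin K_1$. For every $\varepsilon\in K_2$ with $v(\varepsilon)>0$, some $\mathcal L_{R,v}$-automorphism of $K_2$ over $K_1$ sends $z$ to $z(1+\varepsilon)$. If $\gamma\notin\Gamma$, some such automorphism sends $t^\gamma$ to $z$.*

*Proof.* We choose a derivation $\partial$ of $k'$ over $k$ satisfying (5.1), and a map $\phi:\Gamma'\to k'$ that is $E$-linear through $\iota$ and zero on $\Gamma$. If $\gamma\notin\Gamma$, take $\partial=0$ and $\phi(\gamma)=1$. Otherwise $a\notin k$; take $\phi=0$, and use Lemma 5.3 to get $\partial a=a$. Define
$$D\Big(\sum_\beta a_\beta t^\beta\Big)=\sum_\beta\big(\partial a_\beta+\phi(\beta)a_\beta\big)t^\beta .$$
This is a derivation of $K_2$ over $K_1$. It does not enlarge supports, and $Dz=z$.

Put $u=\log(1+\varepsilon)$ and
$$\sigma(x)=\sum_{j\ge0}D^j(x)\frac{u^j}{j!}.$$
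The family $(u^j)_j$ is Hahn summable, and the supports of all $D^j(x)$ lie in that of $x$. Hence $\sigma$ is well defined and commutes with Hahn sums. By the Leibniz rule, it is a field embedding over $K_1$.

For $x\neq0$ we have $v(\sigma(x)-x)>v(x)$. So $K_2$ is an immediate extension of the spherically complete field $\sigma(K_2)$, and $\sigma$ is onto. Also $\sigma(z)=z\exp u=z(1+\varepsilon)$.

It remains to check that $\sigma$ commutes with powers. It does so on $1+\mathfrak m$, because it fixes $\iota(E)$ and commutes with $\exp$ and $\log$. For a monomial $y=bt^\beta$, put $w=Dy/y\in k'$. The formal Taylor identity for the logarithm gives
$$\sigma(y)=y\exp\Big(\sum_{j\ge1}\partial^{j-1}(w)\frac{u^j}{j!}\Big).$$
By (5.1) and the linearity of $\phi$, we have $D(y^r)/y^r=\iota(r)w$. Applying the same identity to $y^r$ gives $\sigma(y^r)=\sigma(y)^r$. The monomials and $1+\mathfrak m$ generate $K_2^\times$, so the first assertion follows.

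If $\gamma\notin\Gamma$, injectivity of the $R$-module $k'^\times$ gives an $R$-linear map $\chi:\Gamma'/\Gamma\to k'^\times$ with $\chi(\gamma)=a$. The map $\sum a_\beta t^\beta\mapsto\sum a_\beta\chi(\beta)t^\beta$ is a valued field automorphism over $K_1$. It respects (6.1) and sends $t^\gamma$ to $z$. ∎

**Proposition 6.5.** *If $x,y\in K_2$ have the same valued field type over $K_1$, then they have the same $\mathcal L_{R,v}$-type over $K_1$.*

*Proof.* We may assume that $x\notin K_1$. Let $at^\gamma$ be the first term of the series $x$ that is not in $K_1$. The sum of the preceding terms lies in $K_1$. Subtracting it from both $x$ and $y$, we may assume that $at^\gamma$ is the leading term of $x$. Let $a't^{\gamma'}$ be the leading term of $y$.

Suppose that $\gamma\notin\Gamma$. Then $\gamma'$ realizes the same cut over $\Gamma$. By Lemma 6.4, we may replace $x,y$ by $t^\gamma,t^{\gamma'}$. The isomorphism $\Gamma+E\gamma\to\Gamma+E\gamma'$ induces an isomorphism over $K_1$ between the corresponding Hahn fields with coefficients in $k$. Both are elementary submodels of $K_2$, by Corollary 6.3. So the types agree.

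Suppose that $\gamma\in\Gamma$. Dividing by $t^\gamma$, we may assume that $\gamma=\gamma'=0$. Then $a,a'\notin k$, and by Lemma 6.4 we may replace $x,y$ by $a,a'$. By strong minimality, $\operatorname{acl}(ka)$ and $\operatorname{acl}(ka')$ are elementary submodels of $k'$, and they are isomorphic over $k$ by a map sending $a$ to $a'$. Their Hahn fields with value group $\Gamma$ are elementary submodels of $K_2$, isomorphic over $K_1$. Again the types agree. ∎

*Proof of Theorem B.* Every structure $\mathcal L_{R,v}$-elementarily equivalent to $K_0$ embeds elementarily in the reduct of a $T^+$-elementary extension of $K_0$. By Corollary 6.3, it then embeds elementarily in one of our Hahn fields $K_1$. Being a Boolean combination of balls and points of a given shape is a first-order property. So it suffices to consider definable subsets of $K_1$.

Any two $\mathcal L_{R,v}$-types in one variable over $K_1$ are realized in a $T^+$-elementary extension of $K_1$, and hence in a Hahn field $K_2$ as above. By Proposition 6.5, such a type is determined by its valued field type. By compactness, every $\mathcal L_{R,v}$-definable subset of $K_1$ is definable with parameters in the pure algebraically closed valued field. It is therefore a finite Boolean combination of balls and points. Thus $K_0$ is C-minimal. It is definably complete because it is spherically complete.

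Every $r\in R$ is a growth exponent, so $E\subseteq\Lambda(K_0)$. Conversely, let $f:K_0^\times\to K_0^\times$ be definable. Adjoin an element $\gamma>\Gamma_0$, and work in the elementary extension $M_0((t^{\Gamma_0+E\gamma}))$. There we have
$$v(f(t^\gamma))=(r/m)\gamma+c$$
for some $r\in R$, $m\ge1$ and $c\in\Gamma_0$. The $K_0$-definable condition $m\,v(f(x))=v(x^r)+mc$ holds at $t^\gamma$. By C-minimality, it holds on a punctured neighbourhood of $0$ in $K_0$. So the growth exponent of $f$ lies in $E$. ∎

## 7. The restriction on exponents

Let $K$ be a C-minimal field of any characteristic, with residue field $k$ of characteristic $p\geq 0$. Put $\mathrm{RV}=K^\times/(1+\mathfrak m)$, with quotient map $\operatorname{rv}$ and exact sequence
$$1\to k^\times\to\mathrm{RV}\to\Gamma\to0.$$
We use the following facts from [J, Section 2].

- **(J1)** Definable maps from $k$ to $\Gamma$, or from $\Gamma$ to $k$, have finite image. A definable family of subsets of $k$ indexed by a subset of $\Gamma$ has finitely many distinct members.
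- **(J2)** For definable $X\subseteq K$, there is a finite union $I\subseteq\Gamma$ of points and intervals such that, for $v(x)$ outside a finite set, $x\in X$ if and only if $v(x)\in I$.
- **(J3)** A definable subset of $\mathrm{RV}$ with finite fibres over $\Gamma$ is finite.

*Proof of Theorem C.* Let $\mathcal S$ be the ring of definable endomorphisms of $\mathrm{RV}$. By (J1), each $h\in\mathcal S$ restricts to an endomorphism $h_k$ of $k^\times$ and induces an endomorphism $h_\Gamma$ of $\Gamma$. By strong minimality, $h_k$ is trivial or surjective with finite kernel. By o-minimality, $h_\Gamma$ is zero or bijective.

If exactly one of $h_k,h_\Gamma$ is trivial, then the image or the kernel of $h$ meets every fibre of $\mathrm{RV}\to\Gamma$ in a finite non-empty set. This contradicts (J3). If both are trivial, then $h$ factors through a definable homomorphism $\Gamma\to k^\times$, which is trivial by (J1) and divisibility.

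Thus $h\mapsto h_\Gamma$ is injective. Moreover, every non-zero $h$ is surjective, and its kernel is the group of $m$-th roots of unity in $k$ for some $m$. So $h$ is $m$ times a unit of $\mathcal S$, and $\mathbb Q\otimes\mathcal S$ is a division ring. The action on the torsion of $k^\times$ gives a unital homomorphism
$$\mathbb Q\otimes\mathcal S\longrightarrow\mathbb Q\otimes\prod_{\ell\ne p}\mathbb Z_\ell,$$
which must be injective. It remains to show that every growth exponent has the form $h_\Gamma$.

Let $f$ have growth exponent $g$, and fix $a\in K^\times$. For $x$ near $0$, the element $\operatorname{rv}(f(ax)/f(x))$ lies in the fibre over $g(v(a))$, which is in definable bijection with $k^\times$. By (J1), the sets of values taken on the regions $v(x)>\gamma$ stabilize as $\gamma$ increases. So some value is taken arbitrarily near $0$. By (J2), it is taken on a whole punctured neighbourhood of $0$. Call this value $h(a)$.

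The identity
$$\frac{f(abx)}{f(x)}=\frac{f(abx)}{f(bx)}\cdot\frac{f(bx)}{f(x)}$$
shows that $h:K^\times\to\mathrm{RV}$ is a definable homomorphism. It satisfies $v(h(a))=g(v(a))$.

Finally, we show that $h$ kills $1+\mathfrak m$. By (J2), there is $\eta>0$ such that $\ker h$ contains all or none of the elements $1+\varepsilon$ with $0<v(\varepsilon)<\eta$. If it contains none, then the groups $\{x:v(x-1)\ge\gamma\}$, for $0<\gamma<\eta$, have pairwise distinct images in $k^\times$. This contradicts (J1). So $\ker h$ contains all these elements, and they generate $1+\mathfrak m$.

Hence $h$ induces an element of $\mathcal S$ that acts on $\Gamma$ as $g$. Therefore $\Lambda(K)\subseteq\mathbb Q\otimes\mathcal S$. ∎
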